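\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\dfc}{\operatorname{def}}

\title{A Polynomial-Time Approximation Scheme for Non-Preemptive Speed Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A PTAS for Non-Preemptive Speed Scaling}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider a speed-scalable processor that must finish each job between its release time and its deadline and may not interrupt a job once it has started.
The objective is to minimize energy.
This non-preemptive version of the problem of Yao, Demers, and Shenker is strongly NP-hard.
Known polynomial-time algorithms achieve constant factors ($5+\eps$ for cubic power), and the ratio $1+\eps$ was known only in quasi-polynomial time.
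The main result is a deterministic, combinatorial polynomial-time approximation scheme.
It works for every convex power function of polynomial growth.
\end{abstract}

\section{Introduction}\label{sec:intro}
Much of the theory of energy-aware scheduling grew out of one problem, due to Yao, Demers, and Shenker~\cite{YDS}: finish jobs with release times and deadlines on a speed-scalable processor, using as little energy as possible.
A greedy algorithm solves it exactly.
A recurring question is how much of this tractability survives when the model is changed.
Barcelo, Kling, Nugent, and Pruhs~\cite{BKNP}, whose paper is our starting point, asked this for devices that harvest their energy, and found that a combinatorial polynomial-time algorithm still exists for well-separated speeds.
Both algorithms rely on being able to suspend a job at any moment for free.
Many tasks, such as a radio transmission or a sensor reading, cannot be suspended.
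Without preemption the basic problem becomes NP-hard, and its approximability has been open since it was first studied by Antoniadis and Huang~\cite{AH}.

\paragraph{Problem \& Model in a Nutshell}
We keep the objective of~\cite{YDS} and forbid preemption:
\begin{enumerate}
\item[(a)] There is one processor. At speed $s$ it draws power $P(s)$, where $P$ is convex, $P(0)=0$, and $P(s)>0$ for $s>0$.
\item[(b)] The function $P$ has \emph{growth exponent} $\alpha$, meaning that $P(\beta s)\le\beta^\alpha P(s)$ for all $\beta\ge1$ and $s\ge0$.
\item[(c)] Each of $n$ jobs has a volume, a release time, and a deadline, and must run in one uninterrupted interval between the last two.
\end{enumerate}
The standard case is $P(s)=s^\alpha$.
Condition~(b) also admits an unbounded geometric sequence of discrete speeds $s_i$ with powers $s_i^\alpha$, through linear interpolation.
Some such condition is needed: if there is a maximum speed, even feasibility is NP-complete~\cite{GJ}.

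\paragraph{Results in a Nutshell}
\begin{theorem}\label{thm:main}
Fix $\alpha$ and $\eps>0$.
There is a deterministic polynomial-time algorithm that, for every power function with growth exponent $\alpha$, computes a non-preemptive schedule whose energy is at most $1+\eps$ times the optimum.
\end{theorem}
There is no restriction on the volumes or on the structure of the time windows.
For $P(s)=s^\alpha$ with $\alpha>1$, a fully polynomial scheme would imply $\mathrm{P}=\mathrm{NP}$ (Appendix~\ref{app:load}).
The exponent of our running time is $2^{\mathrm{poly}(1/\eps)}$ for fixed $\alpha$, so the theorem settles a complexity question and does not give a practical method.
It does not cover several processors or the recharge-rate objective of~\cite{BKNP}.

The theorem also applies to load balancing with \emph{interval restrictions}, where identical machines are ordered and each job may use a given interval of them.
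Maack and Jansen~\cite{MJ} showed that the makespan objective has no polynomial-time approximation scheme (PTAS) unless $\mathrm{P}=\mathrm{NP}$.
Every fixed finite norm behaves differently.
\begin{corollary}\label{cor:load}
For every fixed $\alpha>1$, minimizing the $\ell_\alpha$-norm of the machine loads under interval restrictions admits a PTAS.
\end{corollary}

\paragraph{Context \& Related Results}
The following results concern $P(s)=s^\alpha$.
Antoniadis and Huang~\cite{AH} proved strong NP-hardness and gave a $2^{5\alpha-4}$-approximation.
Bampis et al.~\cite{BKLLS} obtained $2^{\alpha-1}(1+\eps)^\alpha\tilde B_\alpha$, where $\tilde B_\alpha$ is the generalized Bell number, and Cohen-Addad et al.~\cite{CLMM} obtained $(12(1+\eps))^{\alpha-1}$.
Bampis, Letsios, and Lucarelli~\cite{BLL} improved the former bound to $(1+\eps)^\alpha\tilde B_\alpha$, which is $5+O(\eps)$ for $\alpha=3$.
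Huang and Ott~\cite{HO} gave a quasi-polynomial-time scheme for laminar windows.
The closest earlier result is by Im and Shadloo~\cite{IS}, who gave a quasi-polynomial-time scheme for arbitrary windows, also on several processors.
To our knowledge, no PTAS was known even for laminar windows on one processor.

We reuse several ideas.
Lemma~\ref{lem:grid} is a variant of the discretization in~\cite{HO}, Lemma~\ref{lem:overlay} is essentially from~\cite{BLL}, and Lemma~\ref{lem:ref} uses the greedy analysis of~\cite{AAGKKV}.
Dynamic programming over a recursive split of time, with rounded job counts, appears in~\cite{HO,ILMT,IS}.
We also use linear grouping~\cite{FL}, shifting~\cite{HM}, packing with divisible sizes~\cite{CGJ}, and the folklore device of splitting alternately by size and by boundary.
The contribution is a reduction to an additive problem, together with a dynamic program for it whose states have only $O(\log n)$ bits.

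\paragraph{Outline}
Section~\ref{sec:overview} explains the approach informally.
Section~\ref{sec:structure} contains the model and the structural results, Section~\ref{sec:notation} the notions the algorithm works with, and Section~\ref{sec:algorithm} the algorithm.
All proofs are given in full in the appendices.

\section{Approach \& Overview}\label{sec:overview}
We first explain why the algorithm may give up on a small amount of work, and then how this freedom keeps a dynamic program small.

\paragraph{Structural Conditions}
The interval in which a job runs cannot contain the window of another job in its interior.
This necessary condition is in a sense sufficient.
If every job has such an interval, we may let the intervals overlap, add up the speeds, and recover a proper schedule at no extra cost.
We can therefore \emph{reject} a job and later put it back where it runs in a fixed constant-factor approximation, the \emph{reference schedule}.
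This is cheap if the rejected jobs use little energy in the reference schedule.

Jobs that run at very different speeds hardly affect one another when they overlap.
Hence we can split the jobs into groups in which the energy per unit of work varies by only a constant factor, and treat the groups separately.
Within a group, it suffices to reject only a small fraction of the total \emph{volume}.
Only $O(\log n)$ different job sizes then matter.

\paragraph{Algorithmic Intuition}
We split time recursively, obtaining a tree with $O(\log n)$ levels.
At each node, the dynamic program must know which of the jobs with longer windows are to be run inside the node.
Storing a count for every size and every ancestor gives quasi-polynomially many states.
To get polynomially many, we may spend only a constant number of bits per size on average.
There are two kinds of jobs to describe.
\begin{itemize}
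\item \emph{Jobs whose windows cover the node.}
Only their sizes matter, and time reserved for a large job can be used for several small ones.
So we store, for each threshold, the total volume of the jobs at or above that size.
These totals are rounded on each of the $O(\log n)$ levels, so they need relative precision $\Theta(1/\log n)$.
But they are monotone in the threshold, and there are only $2^{O(\log n)}$ monotone sequences with $O(\log n)$ terms and $O(\log n)$ possible values.
\item \emph{Jobs whose windows end inside the node.}
After rounding, each ancestor contributes $O(\log n)$ types of such jobs.
A type that was created $i$ levels higher gets a counter with $O(i)$ bits, so its rounding errors form a geometric series.
Every second split halves a suitably weighted set of window endpoints.
This makes old types so rare that all counters together have $O(\log n)$ bits.
\end{itemize}

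\paragraph{A Simple Example}
Suppose the jobs covering a node have sizes $8,4,2,1,1,1$.
The totals at the thresholds $1,2,4,8$ are $17,14,12,8$.
Rounding down to multiples of $4$ gives $16,12,12,8$, which are the totals of the sizes $8,4,1,1,1,1$.
If we reserve time for this second list, then all original jobs fit except the one of size $2$.
In general the lost volume is bounded by the \emph{largest} rounding error, not by the sum of the errors over all sizes.

\section{Structural Properties via Overlapping Schedules}\label{sec:structure}

\subsection{Model}
Job $j\in J=\{1,\dots,n\}$ has volume $p_j>0$ and \emph{window} $W_j=[r_j,d_j]$ with $r_j<d_j$, all rational.
A \emph{slot} is a closed interval of positive length.
A \emph{schedule} gives each job a slot $I_j\subseteq W_j$ such that the slots have disjoint interiors.
By convexity it is best to use constant speed within a slot, so running volume $z$ in slot $I$ takes energy $E(z,I)=|I|\,P(z/|I|)$.
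Let $\OPT$ be the infimum of the total energy over all schedules.

We assume that $P$ can be evaluated at rational arguments in polynomial time.\footnote{For $s^\alpha$ with fractional $\alpha$, use the upper envelope of the tangents at the powers of $1+\eta$, with coefficients rounded to relative precision $\eta$. It is convex and within a factor $1+O(\eta)$ of $s^\alpha$. It has a constant growth exponent, since a convex function with $P(2s)\le CP(s)$ satisfies $sP'(s)\le CP(s)$.}
Increasing $\alpha$ if necessary, we take it to be an integer.
Let $\eps\le2^{-\alpha}$ with $1/\eps$ an integer.
We prove the ratio $1+O(\eps)$, with a hidden constant that depends only on $\alpha$.

The \emph{price} of speed $s>0$ is $\pi(s)=P(s)/s$, the energy per unit of work.
It is non-decreasing and satisfies $\pi(\beta s)\le\beta^{\alpha-1}\pi(s)$ for $\beta\ge1$.
Distinguishing whether $y\le\eta x$ shows that for all $x,y\ge0$ and $\eta>0$,
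\begin{equation}\label{eq:split}
P(x+y)\le(1+\eta)^\alpha P(x)+(1+1/\eta)^\alpha P(y).
\end{equation}

\subsection{Overlays and Rejections}
Divide each interval between consecutive points of $\{r_j,d_j:j\in J\}$ into $n(1+1/\eps)$ equal \emph{atoms}.
There are $N=O(n^2/\eps)$ atoms.
A \emph{grid slot} is a union of consecutive atoms, and a \emph{grid schedule} uses only grid slots.

\begin{lemma}\label{lem:grid}
Some grid schedule has energy at most $(1+\eps)^\alpha\OPT$.
\end{lemma}
For the analysis, fix an optimal grid schedule $S^*$.
Let $E^*$ be its energy and $E^*(G)$ the part of it spent on a set $G$ of jobs.

\begin{definition}[Admissible Slot, Overlay]
A slot $[a,b]$ is \emph{admissible} if no job $k\in J$ has $a<r_k$ and $d_k<b$.
An \emph{overlay} gives each job an admissible slot $I_j\subseteq W_j$, with overlaps allowed.
Its \emph{profile} is $f=\sum_j(p_j/|I_j|)\mathbf 1_{I_j}$ and its energy is $\int P(f(t))\,dt$.
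\end{definition}
Every slot of a schedule is admissible, and so is every slot contained in an admissible slot.
Admissibility always refers to the windows of the whole original instance $J$.

\begin{lemma}[cf.~\cite{BLL}]\label{lem:overlay}
An overlay can be turned, in polynomial time, into a schedule of no greater energy.
\end{lemma}

\begin{lemma}[Reference Schedule]\label{lem:ref}
A schedule of energy at most $\kappa E^*$, where $\kappa=2(1+3\alpha)^\alpha$, can be computed in polynomial time.
\end{lemma}
Let $c_j$ be the energy of job $j$ in this schedule and $\pi_j=c_j/p_j$ its \emph{reference price}.
For $G\subseteq J$, write $c(G)=\sum_{j\in G}c_j$ and $p(G)=\sum_{j\in G}p_j$.

A \emph{partial schedule} of $G$ gives some jobs of $G$ admissible slots inside their windows, with disjoint interiors, and rejects the others.
Its \emph{$\lambda$-cost} is its energy plus $\lambda$ times the rejected volume.
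The following additive guarantee is the core of the paper.

\begin{theorem}\label{thm:core}
Let $1/\delta$ be a positive integer.
Given $G\subseteq J$ and $\lambda>0$, one can compute a partial schedule of $G$ with $\lambda$-cost at most
\[
(1+\delta)^\alpha E^*(G)+19\,\delta\lambda\,p(G).
\]
The time is $(nN/\delta)^{O(\delta^{-3}\log(2/\delta))}$ times a polynomial in the input length.
\end{theorem}

\section{Notation}\label{sec:notation}
Fix $G$, $\lambda$, and $\delta$ as in Theorem~\ref{thm:core}.
In this section and in Section~\ref{sec:states}, windows and grid slots are viewed as intervals of atoms.

\paragraph{Structuring the Input}
Choose the unit of work so that $p(G)=n/\delta^2$.
This rescales $\lambda$ and the argument of $P$ but does not affect the growth exponent.
Reject the jobs with $p_j<1/\delta$, whose total volume is at most $\delta p(G)$.

A \emph{size} is an integer $q2^k$ with $1/\delta\le q<2/\delta$ and $0\le k<M$, where $q$ and $k$ are integers and $M=\lceil\log_2(n/\delta)\rceil+1$.
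The sizes with the same $q$ form a \emph{chain}.
Round each remaining volume up to the next size, which increases it by a factor of at most $1+\delta$.
The total size $Z$ of these jobs is at most $2p(G)$.
Undoing the rounding in a partial schedule does not increase its $\lambda$-cost, so from now on we consider only the rounded jobs.

We build a binary tree from the top down.
Each node $v$ has a non-empty interval $A_v$ of atoms and a \emph{pivot} $m_v\in A_v$.
The root has depth $0$ and contains all atoms.
The children of $v$ correspond to the atoms of $A_v$ to the left and to the right of $m_v$, where an empty side gives no child.
Every job $j$ has a unique \emph{home}, the node $v$ with $m_v\in W_j\subseteq A_v$.
The pivots depend on the following notions and are specified after them.

\begin{definition}[Type]\label{def:type}
Consider the $n'$ jobs with a given home $v$ and a given size, and let $g=\lceil\delta n'\rceil$.
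Sort them by increasing last atom and cut the list into batches of $g$ jobs, the last batch possibly smaller.
Move the last atom of each window to the earliest last atom in its batch.
Symmetrically, sort by decreasing first atom, form batches, and move each first atom to the latest one in its batch.
The resulting \emph{trimmed windows} still contain $m_v$.
A \emph{type} $\tau$ consists of all jobs with the same home, size $z_\tau$, and trimmed window $W_\tau$.
Their number is $n_\tau$.
\end{definition}
There are $M/\delta$ sizes and at most $1/\delta$ batches in each list.
So each node is the home of at most $T=M/\delta^3$ types.

\begin{definition}[Open, Inherited, Covering]\label{def:open}
Let the home of $\tau$ be $v$ or an ancestor of $v$, and let $\age(\tau,v)$ be the difference of their depths.
Then $\tau$ is
\begin{itemize}
\item \emph{open} at $v$ if $A_v$ contains the first or the last atom of $W_\tau$;
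\item \emph{inherited} at $v$ if it is open at the parent of $v$ and $W_\tau\cap A_v\ne\emptyset$;
\item \emph{covering} at $v$ if it is inherited but not open at $v$.
\end{itemize}
\end{definition}
A type is open at its home, and a type that is covering at $v$ has $A_v\subseteq W_\tau$.
A type that is open at $v$ with positive age is inherited at $v$.
It has exactly one end atom in $A_v$, because its window contains the pivot of its home, which lies outside $A_v$.

\begin{definition}[Pivot Rule]\label{def:pivot}
Each type that is open at $v$ with age $i\ge1$ puts weight $(4/3)^i$ on its end atom in $A_v$.
Let $\Omega(v)$ be the total weight.
At even depth, $m_v$ is a median atom of $A_v$.
At odd depth, $m_v$ is a weighted median, so the atoms strictly on either side of it weigh at most $\Omega(v)/2$.
\end{definition}
The weights depend only on the proper ancestors of $v$, so the construction is well defined.
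The tree has $N$ nodes.
Since $|A_v|$ at least halves every two levels, it has at most $D=2\lfloor\log_2N\rfloor+2$ levels.

\begin{lemma}\label{lem:trim}
There is a partial schedule $S'$ of the rounded jobs that uses grid slots, respects the trimmed windows, has energy at most $(1+\delta)^\alpha E^*(G)$, and rejects total size at most $3\delta Z$.
\end{lemma}

\paragraph{Distributing Workload}
A \emph{pool} $\Phi$ is a multiset of sizes, and $\|\Phi\|$ is its total size.
For $0\le k\le M$, the \emph{tail} $\Phi(q,k)$ is the total size of its elements $q2^{k'}$ with $k'\ge k$.
In particular, $\Phi(q,M)=0$.
Let $L=D/\delta$.

\begin{definition}[Coarse Pool, Deficit]
A pool $\Phi$ is \emph{coarse} if $\|\Phi\|\le Z$ and, for each chain $q$, there is an integer $h\ge0$ such that all tails $\Phi(q,k)$ lie in $\{\ell q2^h:\ell=0,\dots,L\}$.
The \emph{deficit} of a pool $\Phi$ against a pool $\Psi$ is
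\[
\dfc(\Phi,\Psi)=\sum_q\max_{0\le k\le M}\bigl(\Phi(q,k)-\Psi(q,k)\bigr).
\]
\end{definition}

\begin{lemma}\label{lem:pool}
\begin{enumerate}
\item[(a)] For every pool $\Phi$ with $\|\Phi\|\le Z$ there is a coarse pool $\lfloor\Phi\rfloor$ with $0\le\Phi(q,k)-\lfloor\Phi\rfloor(q,k)\le2\Phi(q,0)/L$ for all $q$ and $k$.
\item[(b)] Given pools $\Phi$ and $\Psi$, one can in polynomial time delete elements of total size at most $\dfc(\Phi,\Psi)$ from $\Phi$ and pack the rest into bins whose capacities are the elements of $\Psi$.
\end{enumerate}
\end{lemma}

\section{Algorithm Description}\label{sec:algorithm}
Section~\ref{sec:states} describes the dynamic program behind Theorem~\ref{thm:core}, and Section~\ref{sec:main} the algorithm that calls it.

\subsection{Keeping Track of Unplaced Jobs}\label{sec:states}
A \emph{state} $\sigma=(B,x,\Phi)$ of node $v$ consists of
\begin{itemize}
\item a \emph{range} $B\subseteq A_v$, which is a possibly empty interval of atoms;
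\item for each type $\tau$ inherited at $v$, a \emph{counter} $x_\tau\in\{0,\dots,n_\tau\}$ that is a multiple of $\lceil\delta2^{-\age(\tau,v)}n_\tau\rceil$;
\item a coarse pool $\Phi$.
\end{itemize}
It stands for the following instance $\mathcal I(v,\sigma)$, whose slots must lie in $B$.
The instance contains all jobs whose home is in the subtree rooted at $v$, with their trimmed windows.
For each inherited type $\tau$, it contains $x_\tau$ jobs with size $z_\tau$ and window $W_\tau$.
For each element of $\Phi$, it contains one job with that size and window $A_v$.

\paragraph{Transitions}
A \emph{transition} from $(v,\sigma)$ makes two choices.
\begin{enumerate}
\item[(a)] It may choose one admissible grid slot $I$ with $m_v\in I\subseteq B$.
The slot is either a \emph{$\tau$-slot} of size $z=z_\tau$, for a type $\tau$ open at $v$ with $I\subseteq W_\tau$, or a \emph{pool slot} of any size $z$.
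\item[(b)] For each child $u$ it chooses a state $\sigma_u=(B_u,x^u,\Phi_u)$ such that $B_u\subseteq B$ and $B_u$ is disjoint from the chosen slot, if there is one.
\end{enumerate}
Put $x_\tau=n_\tau$ for types with home $v$, and $x^u_\tau=0$ for types not inherited at $u$.
For a type $\tau$ open at $v$, let $y_\tau$ be $\sum_ux^u_\tau$, plus one if a $\tau$-slot was chosen.
Let $\Phi^+$ be $\Phi$ together with $x_\tau$ copies of $z_\tau$ for each type $\tau$ covering at $v$.
Let $\Psi$ be the multiset union of the pools $\Phi_u$, together with $z$ if a pool slot was chosen.
The \emph{local cost} of the transition is
\begin{equation}\label{eq:local}
E(z,I)+\lambda\Bigl(\dfc(\Phi^+,\Psi)+\sum_{\tau\text{ open at }v}z_\tau\max\{x_\tau-y_\tau,0\}\Bigr),
\end{equation}
where the first term is omitted if no slot was chosen.

Let $\val(v,\sigma)$ be the minimum, over all transitions, of the local cost plus $\sum_u\val(u,\sigma_u)$.
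A transition always exists, since all ranges $B_u$ may be empty.
The \emph{root state} has the full range, no counters, and an empty pool.
The subroutine $\textsc{Partial}(G,\lambda,\delta)$ computes all values from the leaves upward.
It then builds a partial schedule for the root state as in Lemma~\ref{lem:sound}.

\subsection{Main Algorithm}\label{sec:main}
Define the integers $\Lambda$, $K$, and $1/\delta$ by
\[
\Lambda=\eps^{-(\alpha+1)},\qquad K=\kappa\Lambda/\eps,\qquad \delta=\frac{\eps}{19\kappa\Lambda^{3K}}.
\]
For $i\in\mathbb Z$, \emph{band} $i$ consists of the jobs with $\Lambda^{3i}\le\pi_j<\Lambda^{3i+3}$.

\begin{enumerate}
\item Compute the reference schedule.
\item Find a residue modulo $K$ for which the union $G_0$ of the bands with that residue has the smallest $c(G_0)$. Reject $G_0$.
\item The $K-1$ bands between two consecutive rejected bands form a \emph{group}.
If its bands are $i,\dots,i+K-2$, its \emph{base price} is $\mu=\Lambda^{3i}$.
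For each non-empty group $G$:
\begin{enumerate}
\item[(a)] Run $\textsc{Partial}(G,\lambda,\delta)$ with $\lambda=\Lambda^{3K-2}\mu$.
\item[(b)] Reject every job that now runs at a price above $\lambda$.
\item[(c)] While some job runs at a price below $\mu/\Lambda$, replace its slot by the first half of that slot.
\end{enumerate}
\item Give every rejected job its slot from the reference schedule.
Together with the slots from Step~3 this is an overlay.
Return the schedule obtained from it by Lemma~\ref{lem:overlay}.
\end{enumerate}

\appendix

\section{Proofs of the Structural Properties}\label{app:structure}

\begin{proof}[of Lemma~\ref{lem:grid}]
Take any schedule, and an interval of length $\ell$ between consecutive points of $\{r_j,d_j:j\in J\}$.
At most $n$ slots meet it in pieces of positive length.
Give a piece of length $x$ exactly $\lceil nx/(\eps\ell)\rceil$ atoms, of total length at least $x/(1+\eps)$.
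This uses at most $n/\eps+n$ atoms.
If there is a piece at all, give the unused atoms to one of the pieces, and lay the pieces out in their original order.

A slot that spanned several such intervals is the last piece in the first of them, the only piece in the middle ones, and the first piece in the last.
It therefore stays contiguous.
It also stays inside its window, which is a union of such intervals.
Its speed grows by a factor of at most $1+\eps$, and its energy by a factor of at most $(1+\eps)^\alpha$.
There are finitely many grid schedules, so the bound carries over to the infimum $\OPT$.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:overlay}]
Write $I_j=[a_j,b_j]$.
We claim that every non-empty set of jobs has a member $k$ with $r_k\le a_i$ and $b_k\le d_i$ for all members $i$.
Let $j$ minimize $a_j$ and let $l$ minimize $d_l$ in the set.
If $b_j\le d_l$, take $k=j$.
Otherwise the admissibility of $I_j$ gives $r_l\le a_j$, and we take $k=l$.

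Applying the claim repeatedly, number the jobs so that $r_k\le a_i$ and $b_k\le d_i$ whenever $k\le i$.
Let $F(t)=\int_{-\infty}^tf$ and $w_k=p_1+\dots+p_k$, with $w_0=0$.
The jobs $i\ge k$ contribute nothing to $f$ before $r_k$, so $F(r_k)\le w_{k-1}$.
The jobs $i\le k$ contribute all their volume by $d_k$, so $F(d_k)\ge w_k$.

Give job $k$ the slot from the last time at which $F=w_{k-1}$ to the first time at which $F=w_k$.
This slot lies in $W_k$, and these slots have disjoint interiors.
By Jensen's inequality, the energy of job $k$ is at most the integral of $P(f)$ over its slot.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:ref}]
Build an overlay by giving each job in turn the admissible grid slot in its window that increases the energy the least.
Let $f$ be the final profile and $A$ its energy.
Let $g_j$ be the speed function of job $j$ in $S^*$, and let $g=\sum_jg_j$.

The slot of $j$ in $S^*$ was a candidate, and $P(x+y)-P(x)$ is non-decreasing in $x$.
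So job $j$ increased the energy by at most $\int(P(f+g_j)-P(f))$.
The $g_j$ have disjoint supports up to endpoints.
Summing and using~\eqref{eq:split} with $\eta=1/(3\alpha)$, for which $(1+\eta)^\alpha<3/2$, gives
\[
A\le\int\bigl(P(f+g)-P(f)\bigr)\le A/2+(1+3\alpha)^\alpha E^*.
\]
Hence $A\le\kappa E^*$, and Lemma~\ref{lem:overlay} gives the schedule.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:trim}]
Run the rounded jobs in their slots from $S^*$.
This takes energy at most $(1+\delta)^\alpha E^*(G)$.
Consider the $n'$ jobs with one home $v$ and one size, and let $g=\lceil\delta n'\rceil$.
If $g=1$, their windows were not changed.
Otherwise, reject the job among them whose slot contains $m_v$, if there is one.

Let $j_1,j_2,\dots$ be those whose slots lie to the right of $m_v$, in the order of the list sorted by last atom.
Reject the first $g-1$ of them (all, if there are fewer), and give $j_i$ the slot of $j_{i-g+1}$ for $i\ge g$.
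In the full list, $j_{i-g+1}$ is at least $g-1$ positions before $j_i$, so it comes no later than the first job in the batch of $j_i$.
Its slot therefore ends no later than the trimmed window of $j_i$.
The slot starts after $m_v$, so it lies in that window.
Treat the jobs to the left of $m_v$ symmetrically.

We have rejected at most $2(g-1)+1\le3(g-1)<3\delta n'$ jobs.
Slots were passed only between jobs of equal size, so the energy did not increase.
Summing over all homes and sizes proves the lemma.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:pool}]
We treat each chain $q$ separately.

(a) Let $h\ge0$ be the smallest integer with $\Phi(q,0)\le Lq2^h$.
Round every tail down to a multiple $t_k$ of $q2^h$.
If $h=0$, nothing changes.
Otherwise each error is less than $q2^h<2\Phi(q,0)/L$.
The sequence $t_k$ is non-increasing, and $t_M=0$.
Moreover, $t_k$ is a multiple of $q2^k$: for $k\le h$ this holds by construction, and for $k>h$ the tail was such a multiple and was not changed.
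So we may take $(t_k-t_{k+1})/(q2^k)$ copies of $q2^k$ for each $k<M$.
The resulting pool has the tails $t_k$ and is coarse.

(b) Go through the elements of $\Phi$ in the chain by non-increasing size.
Put each into any bin of the same chain that has room for it, and delete it if there is none.
Suppose the last deleted element has size $q2^k$, and consider the moment of its deletion.
All elements packed so far are multiples of $q2^k$, and they lie in bins of capacity at least $q2^k$.
The free room in each such bin is a multiple of $q2^k$ and is smaller than $q2^k$, so it is zero.
Thus total size $\Psi(q,k)$ has been packed, while the elements seen so far have total size at most $\Phi(q,k)$.
The deleted size is at most the difference.
\qed
\end{proof}

\section{Runtime Analysis}\label{app:runtime}
We bound the weight of the inherited types, then the number of states, and finally the running time.

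\begin{lemma}\label{lem:weight}
At every node $u$ we have $\sum_{\tau\text{ inherited at }u}(4/3)^{\age(\tau,u)}\le40T$.
Every type is inherited at no more than four nodes of each level.
\end{lemma}
\begin{proof}
Let $u$ be a child of $v$.
A type that contributes to $\Omega(u)$ either has home $v$, or contributes to $\Omega(v)$ with an end atom in $A_u$.
Its age at $u$ is one more than at $v$.
Hence
\[
\Omega(u)\le\tfrac43\bigl(\Omega(v)+T\bigr)\text{ always},\qquad
\Omega(u)\le\tfrac43\bigl(\tfrac12\Omega(v)+T\bigr)\text{ if $v$ has odd depth}.
\]
So a grandchild of a node $v$ of even depth has weight at most $\frac89\Omega(v)+\frac{20}9T$.
The root has weight $0$.
By induction, $\Omega\le20T$ at even depth, and thus $\Omega\le28T$ at odd depth.
Every type inherited at $u$ is open at $v$, so the sum in the lemma is at most $\frac43(\Omega(v)+T)\le40T$.

Nodes on the same level have disjoint intervals.
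A type is therefore open at no more than two of them, and these have at most four children.
\qed
\end{proof}

\begin{lemma}\label{lem:states}
Every node has $(nN/\delta)^{O(\delta^{-3}\log(2/\delta))}$ states.
\end{lemma}
\begin{proof}
There are $O(N^2)$ ranges.

A counter of age $i$ has at most $2^i/\delta+1\le2^{i+1}/\delta$ possible values.
The logarithm of this number is $O((4/3)^i\log(2/\delta))$.
By Lemma~\ref{lem:weight}, there are $2^{O(T\log(2/\delta))}$ counter vectors, where $T=O(\delta^{-3}\log(2n/\delta))$.

In each chain, a coarse pool is determined by $h$ and by a non-increasing sequence of $M$ numbers from $\{0,\dots,L\}$.
There are $\binom{M+L}{M}\le2^{M+L}$ such sequences.
There are $O(\log(2n/\delta))$ relevant values of $h$, since a non-zero tail forces $2^h\le Z\le2n/\delta^2$.
There are $1/\delta$ chains, and $M+L=O(\delta^{-1}\log(nN/\delta))$.
So the number of coarse pools is $(nN/\delta)^{O(\delta^{-2})}$.
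\qed
\end{proof}

\begin{theorem}\label{thm:runtime}
\textsc{Partial} runs in the time stated in Theorem~\ref{thm:core}.
For fixed $\alpha$ and $\eps$, the main algorithm runs in polynomial time.
\end{theorem}
\begin{proof}
At each of the $N$ nodes we enumerate a state, at most two child states, and a slot with its type or size.
By Lemma~\ref{lem:states}, this is within the stated bound.
Each instance $\mathcal I(v,\sigma)$ has $O(n/\delta^2)$ jobs, so the construction in Lemma~\ref{lem:sound} takes polynomial time.

The main algorithm calls \textsc{Partial} at most $n$ times, with a constant $\delta$ satisfying $1/\delta=2^{\mathrm{poly}(1/\eps)}$.
In Step~3(c), the halving for job $j$ stops at the latest when its slot is no longer than its reference slot, because its price is then at least $\pi_j\ge\mu$.
All slot lengths have polynomial bit length, so there are polynomially many halvings.
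\qed
\end{proof}

\section{Algorithm Correctness}\label{app:correctness}
We show that every table entry can be realized and that the root entry is small.
Then we combine the groups.

\subsection{Realizing the Table}
\begin{lemma}\label{lem:sound}
For every node $v$ and state $\sigma=(B,x,\Phi)$, one can construct a partial schedule of $\mathcal I(v,\sigma)$ inside $B$ with $\lambda$-cost at most $\val(v,\sigma)$.
\end{lemma}
\begin{proof}
We use induction from the leaves.
Take an optimal transition and the partial schedules for the child states.
If a slot $I$ was chosen, add one job of size $z$ that runs in $I$.
All these slots are admissible, lie in $B$, and have disjoint interiors.
Their total $\lambda$-cost is at most $\sum_u\val(u,\sigma_u)$ plus the first term of~\eqref{eq:local}.

Jobs with a home strictly below $v$ keep their slot or stay rejected.
All other jobs in this combined schedule serve as \emph{placeholders}.
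There are $y_\tau$ placeholders for each type $\tau$ open at $v$, and one for each element of $\Psi$.
It remains to deal with the $x_\tau$ jobs of each open type and with the jobs that make up $\Phi^+$.

For an open type $\tau$, the placeholders have size $z_\tau$, and those that are scheduled have slots in $W_\tau$.
Match $\min\{x_\tau,y_\tau\}$ jobs to distinct placeholders.
A matched job takes the slot of its placeholder, or is rejected if the placeholder was.
Reject the unmatched jobs.
This adds at most $\lambda z_\tau\max\{x_\tau-y_\tau,0\}$ to the cost.

The jobs of $\Phi^+$ have windows containing $A_v$, and hence $B$.
Pack them into the placeholders of $\Psi$ by Lemma~\ref{lem:pool}(b), and reject the deleted ones at cost at most $\lambda\dfc(\Phi^+,\Psi)$.
If a placeholder has a slot, run its contents one after another in that slot, at the speed of the placeholder.
These smaller slots are admissible, and together they use at most the energy of the placeholder.
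If a placeholder was rejected, reject its contents, whose total size is at most its own.

The added costs are the remaining terms of~\eqref{eq:local}.
\qed
\end{proof}

\subsection{Reaching Near-Optimality}
\begin{lemma}\label{lem:complete}
The value of the root state is at most $(1+\delta)^\alpha E^*(G)+9\delta\lambda Z$.
\end{lemma}
\begin{proof}
We derive a state and a transition for each node from the partial schedule $S'$ of Lemma~\ref{lem:trim}.
Let $J_v$ be the set of jobs whose slots in $S'$ lie in $A_v$.
It is the disjoint union of the sets $J_u$ of the children and at most one further job, whose slot contains $m_v$.
Let $x^*_\tau(v)$ be the number of jobs of type $\tau$ in $J_v$.
Call $j\in J_v$ \emph{anonymous} at $v$ if its home is a proper ancestor of $v$ and its type is not inherited at $v$.
Let $\Phi^*_v$ be the pool of the sizes of these jobs.

\emph{States.}
The root gets the root state.
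For any other node $v$, the range is the smallest interval that contains the slots of $J_v$.
Each counter $x_\tau$ is $x^*_\tau(v)$ rounded down to a permitted value, and the pool is $\lfloor\Phi^*_v\rfloor$.
Since $\lceil a\rceil-1<a$, the counters satisfy
\begin{equation}\label{eq:counter}
0\le x^*_\tau(v)-x_\tau\le\delta2^{-\age(\tau,v)}n_\tau.
\end{equation}

\emph{Transitions.}
Suppose that a job in $J_v$, of type $\tau$, has a slot $I$ containing $m_v$.
Then $m_v\in W_\tau$, so the home of $\tau$ is $v$ or an ancestor of $v$.
Choose $I$ as a $\tau$-slot if $\tau$ is open at $v$, and as a pool slot of size $z_\tau$ otherwise.
The slots of each $J_u$ all lie on one side of $I$, so the range of $u$ avoids $I$.
If there is no such job, choose no slot.
In both cases the transition is valid.
Every slot of $S'$ is chosen at exactly one node, so the energy terms in~\eqref{eq:local} add up to the energy of $S'$.

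\emph{Open types.}
Let $\tau$ be open at $v$.
If it is not inherited at a child $u$, then $W_\tau$ misses $A_u$ and $x^*_\tau(u)=0$.
Hence $x^*_\tau(v)-y_\tau$ is the sum of the errors~\eqref{eq:counter} at the children that inherit $\tau$.
If $\tau$ has positive age at $v$, then $x_\tau\le x^*_\tau(v)$.
If $v$ is its home, then $x_\tau=n_\tau$ exceeds $x^*_\tau(v)$ by the number of its jobs rejected in $S'$.
By Lemmas~\ref{lem:trim} and~\ref{lem:weight}, the sums over open types in~\eqref{eq:local} add up, over all nodes, to at most
\[
3\delta Z+\sum_\tau z_\tau\sum_{i\ge1}4\,\delta2^{-i}n_\tau=7\delta Z.
\]

\emph{Pools.}
Let $Y_v$ be the set of jobs in $J_v$ whose home is a proper ancestor of $v$ and whose type is not open at $v$.
We describe $Y_v$ in two ways.

First, $Y_v$ consists of the jobs anonymous at $v$ and the jobs in $J_v$ of covering types.
We only rounded down, so every tail of $\Phi^+$ is at most the corresponding tail of the sizes in $Y_v$.

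Second, let $u$ be a child and $j\in J_u$, so that the trimmed window of $j$ meets $A_u$.
Then $j$ is anonymous at $u$ exactly if its home is $v$ or an ancestor of $v$ and its type is not open at $v$.
Since a type is open at its home, this holds exactly if $j\in Y_v$.
Thus the sizes in $Y_v$ are the union of the pools $\Phi^*_u$ and the size of the pool slot, if there is one.

The pool $\Psi$ is the same union with $\lfloor\Phi^*_u\rfloor$ in place of $\Phi^*_u$.
Lemma~\ref{lem:pool}(a) therefore gives
\[
\dfc(\Phi^+,\Psi)\le\sum_u\sum_q\frac{2\Phi^*_u(q,0)}L=\frac2L\sum_u\|\Phi^*_u\|.
\]
The sets $J_u$ on one level are disjoint, so all deficits add up to at most $2DZ/L=2\delta Z$.
Adding the energy and the two penalty bounds proves the lemma.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:core}]
The instance of the root state consists of all rounded jobs with their trimmed windows.
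Apply Lemmas~\ref{lem:sound} and~\ref{lem:complete}, and use $Z\le2p(G)$.
The small jobs rejected at the start add at most $\delta\lambda p(G)$.
The running time is given by Theorem~\ref{thm:runtime}.
\qed
\end{proof}

\subsection{Combining the Groups}
\begin{proof}[of Theorem~\ref{thm:main}]
Let $R$ be the set of all jobs rejected by the end of Step~3.
Let $E_G$ be the energy of the partial schedule of group $G$ at that time.
We first bound
\[
C=\sum_GE_G+\Lambda\,c(R),
\]
and then show that the overlay has energy at most $(1+O(\eps))C$.

By averaging, $\Lambda c(G_0)\le\Lambda\kappa E^*/K=\eps E^*$.
Now take a group $G$ with base price $\mu$.
Its jobs satisfy $\mu\le\pi_j<\Lambda^{3K-3}\mu=\lambda/\Lambda$.
Therefore
\[
\Lambda c_j\le\lambda p_j\quad(j\in G),\qquad
19\delta\lambda p(G)\le19\delta\Lambda^{3K}c(G)=\eps\,c(G)/\kappa.
\]
Step~3(b) does not increase the $\lambda$-cost.
A halving multiplies the price by at most $2^{\alpha-1}$.
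So a job changed in Step~3(c) ends with price at most $2^\alpha\mu/\Lambda\le\eps\mu$, and with energy at most $\eps c_j$.
Theorem~\ref{thm:core} now gives
\[
E_G+\Lambda\,c(R\cap G)\le(1+\delta)^\alpha E^*(G)+\eps\,c(G)/\kappa+\eps\,c(G).
\]
Summing over the groups and using $c(J)\le\kappa E^*$ and $\delta\le\eps$, we obtain
\begin{equation}\label{eq:C}
C\le\bigl((1+\eps)^\alpha+(2+\kappa)\eps\bigr)E^*.
\end{equation}

After Step~3, the jobs scheduled in $G$ run at prices in $[\mu/\Lambda,\lambda]$.
Every higher group has base price at least $\Lambda^{3K}\mu$, so its jobs run at prices of at least $\Lambda^{3K-1}\mu=\Lambda\lambda$.
Let $s$ be a speed used in $G$ and $s'$ a speed used in a higher group.
Then
\[
\pi(s')\ge\Lambda\pi(s)>\eps^{1-\alpha}\pi(s)\ge\pi(s/\eps),
\]
and hence $s<\eps s'$.

Let $f_G$ be the speed function of the partial schedule of $G$, and let $f=\sum_Gf_G$.
At almost every time, each group runs at most one job.
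The non-zero values $f_G(t)$, in decreasing order, thus shrink by a factor of at least $1/\eps$ from each to the next.
So $f(t)\le\max_Gf_G(t)/(1-\eps)$, and
\[
\int P(f)\le(1-\eps)^{-\alpha}\sum_GE_G.
\]
Let $h$ be the profile of the jobs in $R$ in their reference slots.
These slots have disjoint interiors, so $\int P(h)=c(R)$.
The overlay has profile $f+h$.
Apply~\eqref{eq:split} with $\eta=\eps$, noting that $(1+1/\eps)^\alpha\le(2/\eps)^\alpha\le\Lambda$.
This gives
\[
\int P(f+h)\le\Bigl(\frac{1+\eps}{1-\eps}\Bigr)^{\alpha}\sum_GE_G+\Lambda\,c(R)\le\Bigl(\frac{1+\eps}{1-\eps}\Bigr)^{\alpha}C.
\]
By~\eqref{eq:C} and Lemmas~\ref{lem:grid} and~\ref{lem:overlay}, the returned schedule has energy at most $(1+O(\eps))\OPT$.
Rescaling $\eps$ and applying Theorem~\ref{thm:runtime} completes the proof.
\qed
\end{proof}

\section{Load Balancing with Interval Restrictions}\label{app:load}
\begin{proof}[of Corollary~\ref{cor:load}]
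Let job $j$ have positive integer size $p_j$ and be allowed on machines $a_j,\dots,b_j$ among $1,\dots,m$.
Let $A^*\ge1$ be the minimum of $\sum_i\ell_i^\alpha$, where $\ell_i$ is the load of machine $i$.
Put $P(s)=s^\alpha$ and $\eta=\eps/m$, with $\eps\le1/4$.
Give job $j$ volume $p_j$ and window $[a_j-1+\eta,\,b_j-\eta]$.
For $i=1,\dots,m-1$, add a \emph{separator} job with volume $2\eta$ and window $[i-\eta,i+\eta]$.

Given an optimal assignment, run the jobs of machine $i$ in $[i-1+\eta,i-\eta]$ and the separators at speed $1$.
This shows that $\OPT\le(1-2\eta)^{1-\alpha}A^*+2\eps=(1+O(\eps))A^*$.

Conversely, take a schedule of energy $E$.
Let $t_i\in(i-\eta,i+\eta)$ be the midpoint of the slot of separator $i$, and let $t_0=0$ and $t_m=m$.
Every original job runs inside some interval $[t_{i-1},t_i]$, and we assign it to machine $i$.
Its window forces $a_j\le i\le b_j$.
Since $t_i-t_{i-1}\le1+2\eta$, Jensen's inequality gives $\sum_i\ell_i^\alpha\le(1+2\eta)^{\alpha-1}E$.
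The corollary follows from Theorem~\ref{thm:main}.
\qed
\end{proof}

This reduction is polynomial in $1/\eps$.
Apply it to an instance of the strongly NP-complete problem \textsc{3-Partition}~\cite{GJ} with $m$ machines and target load $b$, allowing every job on every machine.
An assignment in which not all loads equal $b$ has value at least
\[
(m-2)b^\alpha+(b+1)^\alpha+(b-1)^\alpha\ge mb^\alpha\Bigl(1+\frac{\gamma}{mb^2}\Bigr),
\]
where $\gamma>0$ depends only on $\alpha$.
So for every fixed $\alpha>1$, a scheme with running time polynomial in $1/\eps$ would imply $\mathrm{P}=\mathrm{NP}$.

\end{document}
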